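\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Pontryagin duality with and without effective compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dual of a computably locally compact abelian group is computably locally compact, and that the duality is effective on homomorphisms and on closed subgroups. We use this to show that a compact abelian group which is not profinite is computably metrizable exactly when its dual has a $\Delta^0_2$ presentation. The equivalence also holds for profinite groups outside an explicit class, and it can fail inside that class.
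\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Lupini, Melnikov and Nies \cite{LMN} proved that a countable torsion-free abelian group is computably presentable exactly when its dual has an effectively compact presentation. This theorem restricts the dual in two ways. It has to be compact and connected, and we have to be able to list its finite covers. The present paper removes each restriction in turn.

Our first main result extends the theorem to \emph{all locally compact abelian Polish groups}. It answers a question raised in \cite{LMN} and again by Koh, Melnikov and Ng \cite{KMN}. Our second main result \emph{characterises the computably metrizable compact abelian groups}, apart from a narrow class of profinite ones. The link between the two is a theorem which turns negative information about a closed subgroup into positive information about its annihilator. That theorem also answers a question of Melnikov and Nies \cite{MN} about Chabauty spaces.

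Subsection~\ref{ss:known} recalls the earlier work. The main results are stated in Subsections~\ref{ss:first} and~\ref{ss:second}, and their consequences in Subsection~\ref{ss:cons}. Subsection~\ref{ss:exc} describes the case that we do not settle.

\subsection{Computability and Pontryagin--van Kampen duality}\label{ss:known}
All groups in this paper are abelian and Polish. The dual $\wh G$ of a locally compact group $G$ consists of the continuous homomorphisms from $G$ to the circle $\TT\subseteq\CC$, with the compact-open topology. Discrete groups are dual to compact groups. Among these, torsion-free groups are dual to connected groups, and torsion groups to profinite groups.

A group is \emph{computably metrized} if it comes with a complete metric and a dense sequence for which the distances and the group operations are computable. It is \emph{computably locally compact} if, in addition, we can list compact neighbourhoods together with their finite covers. Formal definitions are in Section~\ref{s:prelim}.

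Melnikov \cite{M18} proved that the dual of a computable discrete group is computably metrizable, and that duality is effective between torsion groups and profinite groups. The connected case is the first main theorem of \cite{LMN}.

\begin{theorem}[{\cite[Theorem 1.1]{LMN}}]\label{thm:LMN}
A countable torsion-free group $A$ has a computable presentation if and only if $\wh A$ has an effectively compact presentation. For the implication from right to left, it is enough that the underlying space of $\wh A$ has one.
\end{theorem}

It is also shown in \cite{LMN} that the dual of a computable totally disconnected locally compact (t.d.l.c.) group is computably metrizable, and that duality is effective when both groups are t.d.l.c. Finally, for any computable discrete $A$, an effectively compact presentation of the space $\wh A$ can be obtained from Fox's work on group $C^*$-algebras \cite{Fox} and computable Gelfand duality \cite{Gelfand}.

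\subsection{Locally compact groups: the first main result}\label{ss:first}
\begin{theorem}\label{thm:dual}
From a computably locally compact presentation of a group $G$ we can uniformly compute a computably locally compact presentation of $\wh G$ such that:
\begin{enumerate}
\item the evaluation map $\wh G\times G\to\TT$ is computable;
\item the dual of every computable homomorphism is computable;
\item the canonical isomorphism $\eta\colon G\to\wh{\wh G}$ and its inverse are computable.
\end{enumerate}
Property (1) determines the presentation up to computable isomorphism. In particular, $G$ has a computably locally compact presentation if and only if $\wh G$ has one.
\end{theorem}

\begin{corollary}\label{cor:compact}
A countable group $A$ has a computable presentation if and only if the group $\wh A$ has an effectively compact presentation. Both directions are uniform.
\end{corollary}

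Theorem~\ref{thm:dual} has a forerunner in constructive mathematics. Bishop developed Haar measure and duality for locally compact abelian groups, including local compactness of the dual; see \cite[Chapter 10]{Bishop} and \cite[Chapter 8]{BB}. The use of convolution operators on $L^2$ goes back to that work, and we expect that a version of Theorem~\ref{thm:dual} could be extracted from it by realizability. We give a short direct proof, whose method also yields the next two theorems. These deal with one-sided information, where sets need not be located, nor spaces totally bounded, in Bishop's sense.

For a closed subgroup $H$ of $G$, let $H^\perp=\{\chi\in\wh G:\chi(H)=\{1\}\}$. A closed set is \emph{c.e.\ closed} if we can list the basic balls that meet it. It is $\Pi^0_1$ if we can list basic balls whose union is its complement.

\begin{theorem}\label{thm:ann}
Let $H$ be a closed subgroup of a computably locally compact group.
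\begin{enumerate}
\item $H$ is c.e.\ closed if and only if $H^\perp$ is $\Pi^0_1$.
\item $H$ is $\Pi^0_1$ if and only if $H^\perp$ is c.e.\ closed.
\end{enumerate}
Each implication is witnessed by a procedure that transforms arbitrary lists of one kind into lists of the other.
\end{theorem}

The two lists together form a name of $H$ in the Chabauty space of closed subgroups. Hence the Pontryagin--Chabauty homeomorphism $H\mapsto H^\perp$ of Cornulier \cite{Cornulier} is computable in both directions, as asked in \cite{MN}.

\subsection{Beyond effective compactness: the second main result}\label{ss:second}
Which compact groups are computably metrizable? In the connected case it was shown in \cite{LMN} that the dual must be $\Delta^0_2$, that is, $0'$-computably presentable, and that it need not be computable. Melnikov \cite{M21} obtained a partial converse: if $A$ is $\Delta^0_2$, torsion-free, and $q$-divisible for some prime $q$, then the underlying \emph{space} of $\wh A$ is computably metrizable. We remove the divisibility assumption, allow torsion, and make the group operations computable.

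Let $F$ be the free abelian group on countably many generators. A \emph{$\Pi^0_1$ presentation} of $A$ is a co-c.e.\ subgroup $N\le F$ with $F/N\cong A$. Write $A_p$ for the $p$-primary component of $A$. Recall that a set is \emph{immune} if it is infinite and has no infinite c.e.\ subset. We call $A$ \emph{exceptional} if it is torsion, every $A_p$ has finite exponent, and $\{p:A_p\ne0\}$ is immune.

\begin{theorem}\label{thm:jump}
For a countable group $A$ that is not exceptional, the following are equivalent:
\begin{enumerate}
\item $A$ has a $\Delta^0_2$ presentation;
\item $A$ has a $\Pi^0_1$ presentation;
\item the group $\wh A$ is computably metrizable.
\end{enumerate}
If $A$ is torsion-free, they are also equivalent to:
\begin{enumerate}
\item[(4)] the underlying space of $\wh A$ is computably metrizable.
\end{enumerate}
\end{theorem}

The theorem covers every compact group that is not profinite, and also every pro-$p$ group. Khisamiev \cite{Kh86,Kh88} compared the arithmetical classes of presentations of abelian groups. The algebraic implication $(1)\to(2)$ overlaps with his work, notably for torsion-free groups, and we prove the form of it that we need. The passage from (2) to (3) is an application of Theorem~\ref{thm:ann}.

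\subsection{Consequences}\label{ss:cons}
\begin{corollary}\label{cor:cons}\mbox{}
\begin{enumerate}
\item A t.d.l.c.\ group has a computable t.d.l.c.\ presentation in the sense of \cite{LMN} if and only if its dual has a computably locally compact presentation.
\item A connected locally compact group has a computably locally compact presentation if and only if its underlying space has one.
\item If $A$ is not exceptional and $X$ is any oracle, then $\wh A$ is $X$-computably metrizable if and only if $A$ has an $X'$-computable presentation. In particular, if $\wh A$ has a low metrization, then it has a computable one.
\item For a set $U$ of primes, the dual of $\langle 1,\,1/p:p\in U\rangle\le\QQ$ is computably metrizable if and only if $U$ is $\Sigma^0_2$.
\end{enumerate}
\end{corollary}

Part (1) settles the locally elliptic case left open in \cite{LMN}. Part (2) extends the last sentence of Theorem~\ref{thm:LMN} beyond compact groups. Part (3) may be compared with a theorem of Hoyrup, Kihara and Selivanov \cite[Theorem 5.1]{HKS}, which gives a \emph{low} metrization of any perfect space that is effectively compact relative to $0'$. Part (4) finds the exact boundary in the family from which the counterexample of \cite{LMN} was drawn.

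\subsection{The exceptional case}\label{ss:exc}
The hypothesis of Theorem~\ref{thm:jump} cannot simply be omitted.

\begin{theorem}\label{thm:counter}
There is a set $S\le_T0'$ of primes such that the dual of the $\Delta^0_2$ group $\bigoplus_{p\in S}\ZZ/p\ZZ$ is not computably metrizable.
\end{theorem}

Our proofs of $(2)\to(3)\to(1)$ apply to all countable groups. We do not characterise the exceptional groups that satisfy (3), and we leave open whether (2) and (3) are equivalent for them.

\section{Preliminaries}\label{s:prelim}

\subsection{Computable Polish spaces}
A \emph{computable Polish space} is a complete metric space with a dense sequence $(x_i)$ of \emph{special points} whose distances are uniformly computable. A \emph{basic ball} is an open ball with special centre and rational radius. A \emph{name} of a point $x$ is a sequence of special points whose $n$th term is within $2^{-n}$ of $x$. A map is \emph{computable} if a Turing functional takes names of points to names of their images.

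An open set is \emph{c.e.\ open} if it is the union of a c.e.\ family of basic balls. A compact set is \emph{effectively compact} if its finite covers by basic balls can be listed. It is \emph{computable compact} if it is also c.e.\ closed. Parts (a)--(c) below are standard; see \cite{DM,Pauly}. All four parts are uniform and relativize.

\begin{fact}\label{fact}\mbox{}
\begin{enumerate}
\item[(a)] Effective compactness is preserved by finite unions, finite products, intersections with $\Pi^0_1$ sets, and images under computable maps defined on the set. The Hilbert cube is effectively compact. An effectively compact singleton is a computable point.
\item[(b)] The inclusion of an effectively compact set in a c.e.\ open set is a $\Sigma^0_1$ property. The maximum of a computable real function on a non-empty computable compact set is computable.
\item[(c)] A non-empty closed set is c.e.\ closed if and only if it is the closure of a computable sequence. This sequence makes it a computable Polish space, and a map into it is computable if and only if it is computable as a map into the ambient space.
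\item[(d)] Every effectively compact set $C$ is contained in a computable compact set.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of (d)]
Search for finite covers $\mathcal F_n$ of $C$ by basic $2^{-n}$-balls such that each centre in $\mathcal F_{n+1}$ lies in a ball of $\mathcal F_n$. Let $L$ be the closure of the set of all the centres. Then $C\subseteq L$, and every point of $L$ is within $2^{-n+1}$ of a centre in $\mathcal F_0\cup\dots\cup\mathcal F_n$. So $L$ is computable compact.
\end{proof}

\subsection{Computably locally compact groups}
\begin{definition}\label{def:clc}
A computably metrized group $G$ is \emph{computably locally compact} if there are uniformly c.e.\ open sets $U_n$ and uniformly effectively compact sets $K_n\supseteq U_n$ with $G=\bigcup_nU_n$. The same definition applies to spaces.
\end{definition}

By Fact~\ref{fact}(d) we may take the $K_n$ to be computable compact. The definition is then equivalent to the one in \cite{MN}; see Section 3.1 there. After taking finite unions and passing to a computable subsequence, we assume that
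\[
0\in U_0,\qquad K_n+K_n\subseteq U_{n+1},\qquad K_n-K_n\subseteq U_{n+1}.
\]
In particular $K_n\subseteq U_{n+1}$, and every compact set lies in some $K_n$.

A \emph{bump} is a function $x\mapsto\max\{0,r-d(x,c)\}$, where $B(c,r)$ is basic and $d(c,c')+r<r'$ for some ball $B(c',r')$ listed in some $U_n$. Let $\DD$ be the non-unital algebra over $\QQ(i)$ generated by the bumps. Its members are uniformly computable, and each comes with an $n$ such that it vanishes off $K_n$.

By the Stone--Weierstrass theorem, $\DD$ is uniformly dense in $C_0(G)$. Given $u\in C_c(G)$, choose $e\in\DD$ positive on the support of $u$, approximate $u/e$ by members of $\DD$, and multiply by $e$. This approximates $u$ uniformly with supports in a fixed compact set. Hence $\DD$ is dense in $L^1(G)$ and $L^2(G)$.

Let $C(G)$ be the space of continuous complex functions on $G$, with the metric
\[
\rho(u,v)=\sum_n2^{-n}\min\bigl\{1,\max_{K_n}|u-v|\bigr\}.
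\]
This metric is complete and induces the compact-open topology. By Fact~\ref{fact}(b), taking $\DD$ as the special points makes $C(G)$ a computable Polish space.

\begin{lemma}\label{lem:curry}
A map $Y\to C(G)$ is computable if and only if the associated map $Y\times G\to\CC$ is computable.
\end{lemma}

\begin{proof}
Given names of $u$ and $x$, find $n$ with $x\in U_n$ and approximate $u$ on $K_n$. This computes $u(x)$. Conversely, if we can evaluate $u$, then by Fact~\ref{fact}(b) we can compute $\rho(u,v)$ for every $v\in\DD$, and so we can search for a name of $u$.
\end{proof}

\subsection{Background from harmonic analysis}
Let $m$ be a Haar measure on $G$. Put $T_gu(x)=u(x-g)$ and $\wh u(\chi)=\int u\overline\chi\,dm$, so that $\wh{T_gu}(\chi)=\overline{\chi(g)}\,\wh u(\chi)$. We use the following classical results \cite{Rudin,RS}.

\begin{enumerate}
\item[(H1)] The Fourier transform is a contraction from $L^1(G)$ onto a dense subspace of $C_0(\wh G)$.
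\item[(H2)] (Plancherel.) For a suitable Haar measure $\wh m$ on $\wh G$, the Fourier transform induces a unitary map $L^2(G)\to L^2(\wh G)$. Consequently, convolution by $f\in L^1(G)$ has norm $\|\wh f\|_\infty$ on $L^2(G)$.
\item[(H3)] The map $\eta(x)(\chi)=\chi(x)$ is a topological isomorphism from $G$ to its second dual. For a closed subgroup $H$ we have $\wh{G/H}\cong H^\perp$ and $H^{\perp\perp}=\eta(H)$.
\item[(H4)] (Weil.) For $u\in C_c(G)$ put $u^H(x+H)=\int_Hu(x+h)\,dh$. Then $u^H\in C_c(G/H)$, and $\int_{G/H}u^H=\int_Gu$ for suitably normalised Haar measures.
\item[(H5)] (Reiter.) For compact $K\subseteq G$ and $\eps>0$ there is $\xi\ge0$ with $\|\xi\|_1=1$ such that $\|T_g\xi-\xi\|_1<\eps$ for all $g\in K$.
\end{enumerate}

\section{Computing the dual: proof of Theorem~\ref{thm:dual}}

\subsection{Informal explanation of the proof}
We regard $\wh G$ as a closed subset of $C(G)$. A function that is not a character is eventually seen not to be one. The difficulty is to confirm that a given open set $W$ does contain a character. For this we look for a function $f$ whose Fourier transform is small outside $W$ but large somewhere. The first property is $\Sigma^0_1$ by compactness. The second is $\Sigma^0_1$ by Plancherel's theorem, since a single vector in $L^2(G)$ can witness it. All integrals are taken over $G$, so $\wh m$ never has to be computed.

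\subsection{The Haar integral}
Let $f_0$ be the first bump, and normalise $m$ so that $\int f_0\,dm=1$. For compact groups, the next lemma is due to Rute (see \cite{LMN}) and to Pauly, Seon and Ziegler \cite{PSZ}.

\begin{lemma}\label{lem:haar}
Given $u\in C(G)$ and $n$ such that $u$ vanishes off $K_n$, we can compute $\int u\,dm$.
\end{lemma}

\begin{proof}
For any $l$ we can find special points $g_1,\dots,g_k$ and an integer $c$ with $c\sum_iT_{g_i}f_0>1$ on $K_l$. This gives a computable bound $m(K_l)\le M_l:=ck$.

Increase $n$ so that $f_0$ also vanishes off $K_n$. Given $\eps>0$, search for finitely many special points $g_i\in U_{n+1}$ and numbers $a_i,b_i\in\QQ(i)$ with $\sum_ia_i=1$ such that
\[
w=\sum_ia_iT_{g_i}u-\sum_ib_iT_{g_i}f_0
\quad\text{satisfies}\quad\max_{K_{n+2}}|w|<\eps/M_{n+2}.
\]
Since $w$ vanishes off $K_{n+2}$, we then have $|\int u\,dm-\sum_ib_i|=|\int w\,dm|<\eps$.

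To see that the search halts, partition $K_n$ into small Borel sets $Q_i$. Choose $g_i$ close to $Q_i$, choose $a_i$ close to $\int_{Q_i}f_0\,dm$, and choose $b_i$ close to $\int_{Q_i}u\,dm$. By uniform continuity, the two sums in $w$ uniformly approximate $f_0*u$ and $u*f_0$. These convolutions are equal.
\end{proof}

It follows that, uniformly in $f,\xi\in\DD$, we can compute $\|f\|_1$, $\|\xi\|_2$, $\|f*\xi\|_2$, the functional $u\mapsto\int f\overline u\,dm$ on $C(G)$, and the pseudometric
\[
d_f(x,y)=\|T_xf-T_yf\|_1 .
\]

\subsection{Compact sets of characters}
The set $\wh G$ is $\Pi^0_1$ in $C(G)$, being defined by the equations $|u(x_i)|=1$ and $u(x_i+x_j)=u(x_i)u(x_j)$. For $f\in\DD$ put
\[
C_f=\{\chi\in\wh G:|\wh f(\chi)|\ge1\}.
\]

\begin{lemma}\label{lem:Cf}
The set $C_f$ is effectively compact in $C(G)$, uniformly in $f$.
\end{lemma}

\begin{proof}
If $\chi\in C_f$, then
\begin{equation}\label{eq:lip}
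|\chi(x)-\chi(y)|\le|\wh{T_xf}(\chi)-\wh{T_yf}(\chi)|\le d_f(x,y).
\end{equation}
Let $P$ be the set of sequences $t=(t_i)$ in the closed unit disc with $|t_i-t_j|\le d_f(x_i,x_j)$ for all $i,j$. It is effectively compact by Fact~\ref{fact}(a). For $t\in P$, the assignment $x_i\mapsto t_i$ extends to a continuous function $u_t$ with $|u_t(x)-t_i|\le d_f(x,x_i)$. We can compute $u_t(x)$ by searching for $i$ with $d_f(x,x_i)$ small. So $t\mapsto u_t$ is computable on $P$, and its image is effectively compact. By \eqref{eq:lip}, this image contains $C_f$. Since $C_f$ is $\Pi^0_1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $W\subseteq\wh G$ be open.
\begin{enumerate}
\item For each $\psi\in W$ there is $f\in\DD$ with $C_f\subseteq W$ and $|\wh f(\psi)|>2$.
\item $W\ne\emptyset$ if and only if there are $f,\xi\in\DD$ with
\begin{equation}\label{eq:cert}
C_f\subseteq W\quad\text{and}\quad\|f*\xi\|_2>2\|\xi\|_2 .
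\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\varphi\in C_c(\wh G)$ supported in $W$ with $\varphi(\psi)=3$. By (H1) there is $f\in\DD$ with $\|\wh f-\varphi\|_\infty<1$, and this $f$ works.

(2) By (H2) and the density of $\DD$ in $L^2(G)$, the inequality in \eqref{eq:cert} holds for some $\xi\in\DD$ exactly when $\|\wh f\|_\infty>2$. This implies $C_f\neq\emptyset$. The other direction now follows from (1).
\end{proof}

\subsection{The presentation}
Let $W$ be the intersection of $\wh G$ with a basic ball of $C(G)$. By Lemma~\ref{lem:Cf}, condition \eqref{eq:cert} is $\Sigma^0_1$. Hence $\wh G$ is c.e.\ closed, and Fact~\ref{fact}(c) makes it a computable Polish space under $\rho$. By Lemma~\ref{lem:curry},
\begin{equation}\label{eq:univ}
Y\to\wh G\text{ is computable if and only if }Y\times G\to\TT\text{ is computable.}
\end{equation}
This shows at once that evaluation, the group operations of $\wh G$, and the duals of computable homomorphisms are computable.

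The sets $\{\chi:|\wh f(\chi)|>1\}\subseteq C_f$, for $f\in\DD$, are uniformly c.e.\ open. They cover $\wh G$ by Lemma~\ref{lem:cert}(1). So $\wh G$ is computably locally compact. Every step was uniform in the presentation of $G$.

\subsection{The second dual}
Applying \eqref{eq:univ} to $\wh G$ in place of $G$ shows that $\eta$ is computable. Suppose we are given a name of $y=\eta(x)$. The set
\[
W=\{\chi\in\wh G:\Re y(\chi)>1/2\}
\]
is non-empty and c.e.\ open relative to this name. Search for $f,\xi$ satisfying \eqref{eq:cert}. Put $\zeta=f*\xi$, and compute $n$ such that $\zeta$ vanishes off $K_n$. Since $|\wh f|<1$ off $W$,
\[
\int_{\wh G\setminus W}|\wh\zeta|^2\,d\wh m\le\|\xi\|_2^2<\tfrac14\|\zeta\|_2^2 .
\]
Therefore
\[
\Re\langle T_x\zeta,\zeta\rangle=\int_{\wh G}\Re\chi(x)\,|\wh\zeta(\chi)|^2\,d\wh m(\chi)
\ge\bigl(\tfrac12\cdot\tfrac34-\tfrac14\bigr)\|\zeta\|_2^2>0 .
\]
It follows that $x\in K_n-K_n\subseteq K_{n+1}$. Thus $\{x\}=K_{n+1}\cap\eta^{-1}\{y\}$ is effectively compact relative to the name of $y$, and we can compute $x$ by Fact~\ref{fact}(a).

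For uniqueness, let $\Gamma$ be another computably locally compact presentation of $\wh G$ in which evaluation is computable. The identity map $j\colon\Gamma\to\wh G$ is computable by \eqref{eq:univ}. Fix an effectively compact neighbourhood $K$ of the identity in $\Gamma$, and a basic ball $B$ with $1\in B\subseteq j(K)$. Given $\chi$, search for a special $\gamma\in\Gamma$ with $\chi\, j(\gamma)^{-1}\in B$. Then $j^{-1}(\chi)\in\gamma K$, and we compute $j^{-1}(\chi)$ as above. This proves Theorem~\ref{thm:dual}.

\subsection{Proof of Corollary~\ref{cor:compact}}
A computable group $A$ is computably locally compact under the discrete metric. Its dual is a $\Pi^0_1$ subset of $\TT^A$, so the presentation given by Theorem~\ref{thm:dual} is effectively compact.

Conversely, let $K$ be an effectively compact group. Since $\wh K$ is discrete, its special points exhaust it. The number $\max_K|\chi-\psi|$ is computable. It exceeds $1$ when $\chi\ne\psi$, because every non-trivial subgroup of $\TT$ has a point at distance more than $1$ from the identity. So equality of special points is decidable, and products and inverses can be found by search. Both constructions are uniform.\qed

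\section{Annihilators: proof of Theorem~\ref{thm:ann}}

If $H$ is the closure of a computable sequence $(h_i)$, then $H^\perp$ is defined by the equations $\chi(h_i)=1$ and so is $\Pi^0_1$. We will prove that if $H$ is $\Pi^0_1$, then $H^\perp$ is c.e.\ closed. The two converses follow by applying these implications to $H^\perp\le\wh G$, using (H3) and Theorem~\ref{thm:dual}(3).

\subsection{Informal explanation of the proof}
We would like to apply Lemma~\ref{lem:cert} to $G/H$, but we cannot compute integrals over this quotient. Instead we build an approximate eigenvector for the translations of $G$, and average it over $H$. The averaging does not increase the $L^1$ error. The only danger is that the vector itself cancels out, and negative information about $H$ is enough to exclude this.

\subsection{Formal proof}
To pass from $L^1$ to $L^2$ we use the Mazur map $M(z)=z/\sqrt{|z|}$, with $M(0)=0$. It commutes with multiplication by elements of $\TT$, and
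\begin{equation}\label{eq:mazur}
|M(z)-M(w)|^2\le3|z-w| .
\end{equation}
Indeed, let $|z|=a^2$ and $|w|=b^2$, and let $t=1-\cos\theta\in[0,2]$, where $\theta$ is the angle between $z$ and $w$. The left side is $(a-b)^2+2abt$, while $|z-w|^2=(a^2-b^2)^2+2a^2b^2t$. Hence $(a-b)^2\le|z-w|$ and $2abt\le2ab\sqrt{2t}\le2|z-w|$.

Let $W$ be a basic ball of $\wh G$. A \emph{certificate} for $W$ consists of a special character $\chi$ and non-zero functions $f,v\in\DD$ satisfying the conditions below. Here $f$ vanishes off $K_l$, $v$ vanishes off $K_n$, and $\xi=|v|/\|v\|_1$.
\begin{enumerate}
\item[(i)] $C_f\subseteq W$ and $|\wh f(\chi)|>2$.
\item[(ii)] $6\eps\|f\|_1^2<1$, where $\eps=\max_{g\in K_l}\|T_g\xi-\xi\|_1$.
\item[(iii)] $\Re\chi>1/2$ on $H\cap K_{n+1}$.
\end{enumerate}
Conditions (i) and (ii) are $\Sigma^0_1$. So is (iii), uniformly in a list of balls exhausting $G\setminus H$, because such a list makes $H\cap K_{n+1}$ effectively compact. It remains to prove the following.

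\begin{claim}
$W$ meets $H^\perp$ if and only if $W$ has a certificate.
\end{claim}

\begin{proof}
Suppose $\psi\in W\cap H^\perp$. Choose $f$ by Lemma~\ref{lem:cert}(1). By (H5) and the density of $\DD$ in $L^1(G)$, choose $v$ so that (ii) holds. Conditions (i) and (iii) hold for $\chi=\psi$ and are open in $\chi$. So they hold for some special $\chi$.

Conversely, take a certificate and put $\zeta=(\chi\xi)^H$. For $x\in K_n$,
\[
|\zeta(x+H)|\ge\Re\int_H\chi(h)\xi(x+h)\,dh\ge\tfrac12\,\xi^H(x+H),
\]
since the integrand vanishes unless $h\in K_n-K_n\subseteq K_{n+1}$. On cosets that miss $K_n$, both sides are zero. Hence $\|\zeta\|_1\ge1/2$ by (H4). Next,
\[
T_g(\chi\xi)-\overline{\chi(g)}\,\chi\xi=\overline{\chi(g)}\,\chi\cdot(T_g\xi-\xi).
\]
The map $u\mapsto u^H$ commutes with translations and does not increase $L^1$ norms. So $\|T_g\zeta-\overline{\chi(g)}\zeta\|_1\le\eps$ for $g\in K_l$.

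Put $\omega=M\circ\zeta\in L^2(G/H)$. Then $\|\omega\|_2^2=\|\zeta\|_1\ge1/2$, and \eqref{eq:mazur} gives
\[
\|T_g\omega-\overline{\chi(g)}\,\omega\|_2^2\le3\eps\le6\eps\|\omega\|_2^2\qquad(g\in K_l).
\]
Since $f^H*\omega=\int_Gf(g)\,T_g\omega\,dm(g)$, condition (ii) yields
\[
\|f^H*\omega-\wh f(\chi)\,\omega\|_2\le\|f\|_1\sqrt{6\eps}\,\|\omega\|_2<\|\omega\|_2 .
\]
By (i), $\|f^H*\omega\|_2>\|\omega\|_2$. The Fourier transform of $f^H$ is the restriction of $\wh f$ to $H^\perp$. Applying (H2) to $G/H$, we obtain $\psi\in H^\perp$ with $|\wh f(\psi)|>1$. Then $\psi\in C_f\subseteq W$.
\end{proof}

\section{Computably metrized compact groups: proof of Theorem~\ref{thm:jump}}

\subsection{The topological implications}
$(2)\to(3)$: Let $A\cong F/N$ with $N$ co-c.e. By Theorem~\ref{thm:ann}, $N^\perp$ is a c.e.\ closed subgroup of $\wh F$. By Fact~\ref{fact}(c) it is a computably metrized group, and it is isomorphic to $\wh A$ by (H3).

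$(3)\to(1)$: A compact computable Polish space is effectively compact relative to $0'$; see \cite{DM,HKS}. Apply Corollary~\ref{cor:compact} relative to $0'$.

The implication $(3)\to(4)$ is trivial. For torsion-free $A$, the implication $(4)\to(1)$ is the last sentence of Theorem~\ref{thm:LMN} relative to $0'$, as observed in \cite{LMN}.

\subsection{Informal explanation of $(1)\to(2)$}
To give a $\Pi^0_1$ presentation we enumerate inequations between generators, following an approximation to $A$. The approximation may later contradict an inequation that we have already declared. We then change the meaning of a generator by adding to it an element of a fixed subgroup $Z$. This changes the presentation only by an automorphism, and if $Z$ has infinite exponent, some element of $Z$ repairs all the inequations at once. Shifting a generator is a familiar device from the work of Nurtazin and Dobritsa; see \cite[Section 9]{LMN}. To ensure that each generator moves only finitely often, we first arrange that the relations over $Z$ among finitely many generators are given by a finite amount of $\Delta^0_2$ data.

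A countable group of finite exponent is a direct sum of cyclic groups of finitely many different orders \cite{Fuchs}, so it is computable. We therefore assume that $A$ has infinite exponent, meaning that $kA\neq0$ for all $k\ge1$.

\subsection{Triangular systems}
For a computable group $Z$, write $Z[k]=\{z:kz=0\}$, and put
\[
E=Z\oplus\bigoplus_{j\in\NN}\ZZ e_j,\qquad E_n=Z\oplus\bigoplus_{j<n}\ZZ e_j .
\]
The elements of $E_{n+1}\setminus E_n$ have \emph{level} $n$. A \emph{triangular system} over $Z$ is a sequence $r=(r_n)$ in which each $r_n$ is either $0$ or of level $n$. Let $R(r)$ be the subgroup that it generates. Looking at the highest non-zero term of a linear combination shows that
\begin{equation}\label{eq:tri}
R(r)\cap E_n=\langle r_j:j<n\rangle,\qquad\text{and in particular}\qquad R(r)\cap Z=0 .
\end{equation}
Membership in $R(r)$ is decidable uniformly in $r$, by eliminating the highest generator and repeating.

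\begin{lemma}\label{lem:tri}
Suppose $A$ is $\Delta^0_2$, has infinite exponent, and is not exceptional. Then $A\cong E/R(r)$ for some computable $Z$ of infinite exponent and some $0'$-computable triangular system $r$ over $Z$.
\end{lemma}

\begin{proof}
All procedures in this proof use the oracle $0'$. List $A$ as $a_0,a_1,\dots$. We will compute an embedding $\iota\colon Z\to A$. Extend it to $\pi\colon E\to A$ by $\pi(e_n)=a_n$. The coefficients of $e_n$ in the elements of $\ker\pi\cap E_{n+1}$ form a subgroup $d_n\ZZ$, where $d_n\ge0$.

It is enough to compute $d_n$. For then we put $r_n=0$ if $d_n=0$, and otherwise search for $r_n\in\ker\pi\cap E_{n+1}$ whose coefficient of $e_n$ is $d_n$. Induction on the level gives $\ker\pi=R(r)$.

\smallskip
\emph{Case 1: $A$ is not torsion.} Dobritsa's theorem \cite{Dobritsa} states that every computable abelian group has a computable copy with a computable maximal linearly independent set; complete proofs are in \cite{M18,LMN}. Using it relative to $0'$, assume that $A$ has such a set. Let $Z=\ZZ$, and let $\iota(1)$ have infinite order.

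Consider the tuple $\bar b=(\iota(1),a_0,\dots,a_n)$. Find $k\ge1$ and expressions for all the $kb_i$ as integer combinations of the independent set. Linear algebra then gives a basis of the lattice $L'=\{w\in\ZZ^{n+2}:k(w\cdot\bar b)=0\}$. The lattice $L=\{w:w\cdot\bar b=0\}$ lies between $kL'$ and $L'$. So we find generators of $L$ by testing finitely many coset representatives, and $d_n$ is the greatest common divisor of their last coordinates.

\smallskip
From now on $A$ is torsion. It now suffices to make $\iota(Z)$ decidable. Indeed, $\langle a_0,\dots,a_{n-1}\rangle$ is finite, so $\pi(E_n)$ is then decidable, and $d_n$ is the least $d\ge1$ with $da_n\in\pi(E_n)$.

\smallskip
\emph{Case 2: every $A_p$ has finite exponent.} The set $\{p:A_p\ne0\}$ is infinite and not immune. So it has an infinite subset $P$ that is computable without the oracle. Let $Z=\bigoplus_{p\in P}\ZZ/p\ZZ$, and define $\iota$ by searching for an element of order $p$ for each $p\in P$. An element of order $k$ lies in $\iota(Z)$ exactly when it lies in the finite set $\iota(Z[k])$, which we can compute.

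\smallskip
In the remaining cases, fix $p$ such that $A_p$ has infinite exponent.

\smallskip
\emph{Case 3: $(p^kA_p)[p]$ is finite for some $k$.} A $p$-group with finite socle is a finite direct sum of cyclic and quasicyclic groups \cite{Fuchs}. So, for a larger $k$, the group $D=p^kA_p$ is divisible and non-zero. We can enumerate $D$. Search in $D$ for $z_1$ of order $p$, and then for $z_{j+1}$ with $pz_{j+1}=z_j$. This embeds $Z=\ZZ(p^\infty)$, and the image is decidable as in Case 2.

\smallskip
\emph{Case 4: $(p^kA_p)[p]$ is infinite for all $k$.} For $k=1,2,\dots$, search for $z_k$ of order $p^k$ with
\[
p^{k-1}z_k\notin\langle z_1,\dots,z_{k-1},a_0,\dots,a_k\rangle .
\]
Such an element exists because the subgroup on the right is finite. The condition implies that $\langle z_k\rangle$ meets this subgroup trivially. Hence the $z_k$ give an embedding of $Z=\bigoplus_{k\ge1}\ZZ/p^k\ZZ$. It also follows that $a_n\in\iota(Z)$ if and only if $a_n\in\langle z_k:k<n\rangle$, so the image is decidable.
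\end{proof}

\subsection{The construction}
Fix $Z$ and $r$ as in Lemma~\ref{lem:tri}, and put $R=R(r)$. We build a co-c.e.\ subgroup $N\le E$ with $E/N\cong E/R$. Its preimage under a computable surjection $F\to E$ is then a $\Pi^0_1$ presentation of $A$.

By the limit lemma there are uniformly computable triangular systems $r[s]$ such that, for each $n$, we have $r_n[s]=r_n$ for all large $s$. (Replace any guess of the wrong level by $0$.) The groups $R[s]=R(r[s])$ are uniformly decidable. List $E$ as $w_0,w_1,\dots$.

At stage $s$ we define elements $z_n[s]\in Z$ and a finite set $I[s]\subseteq E$ of declared inequations. Let $\alpha_s$ be the automorphism of $E$ that fixes $Z$ pointwise and sends $e_n$ to $e_n+z_n[s]$. We maintain
\begin{equation}\label{eq:inv}
\alpha_s(w)\notin R[s]\qquad\text{for all }w\in I[s].
\end{equation}

\emph{Stage $0$.} Put $I[0]=\emptyset$ and $z_n[0]=0$ for all $n$.

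\emph{Stage $s+1$.} Define $z_n[s+1]$ by recursion on $n$. Call $z\in Z$ \emph{acceptable for $n$} if, for every $w\in I[s]$ of level $n$,
\begin{equation}\label{eq:acc}
w+\sum_{j<n}k_jz_j[s+1]+k_nz\notin R[s+1],
\end{equation}
where $k_j$ is the coefficient of $e_j$ in $w$. If $z_n[s]$ is acceptable, keep it. Otherwise let $z_n[s+1]$ be the first acceptable element. Finally, put
\[
I[s+1]=I[s]\cup\{w_i:i\le s\text{ and }\alpha_{s+1}(w_i)\notin R[s+1]\}.
\]

\subsection{The verification}
\begin{claim}
Every stage terminates and preserves \eqref{eq:inv}.
\end{claim}

\begin{proof}
Nothing changes above the highest level occurring in $I[s]$. Suppose that $z$ and $z'$ both violate \eqref{eq:acc} for the same $w$. Then $k_n(z-z')\in R[s+1]\cap Z=0$. So $w$ excludes at most one coset of $Z[k_n]$. As $k_n\ne0$ and $Z$ has infinite exponent, $k_nZ$ is infinite, and thus $Z[k_n]$ has infinite index. By Neumann's lemma \cite{Neumann}, a group is not the union of finitely many cosets of subgroups of infinite index. Hence an acceptable element exists.

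For $w\in I[s]\setminus Z$, condition \eqref{eq:acc} says that $\alpha_{s+1}(w)\notin R[s+1]$. The elements of $I[s]\cap Z$ are non-zero, so they stay outside $R[s+1]$ by \eqref{eq:tri}. New elements satisfy \eqref{eq:inv} by definition.
\end{proof}

\begin{claim}
For every $n$, the sequence $z_n[s]$ is eventually constant.
\end{claim}

\begin{proof}
By induction, choose $s_0$ from which on $r_j[s]$ is constant for $j\le n$ and $z_j[s]$ is constant for $j<n$. By \eqref{eq:tri}, $R[s]\cap E_{n+1}$ is constant for $s\ge s_0$. For such $s$, condition \eqref{eq:inv} shows that $z_n[s]$ is acceptable at stage $s+1$.
\end{proof}

Thus $\alpha=\lim_s\alpha_s$ is an automorphism of $E$. For each $w$ and all sufficiently large $s$, we have $\alpha_s(w)\in R[s]$ if and only if $\alpha(w)\in R$. By \eqref{eq:inv} and the definition of $I[s+1]$, the c.e.\ set $\bigcup_sI[s]$ is exactly the complement of $N=\alpha^{-1}(R)$. Since $E/N\cong E/R\cong A$, Theorem~\ref{thm:jump} is proved.

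\section{A profinite counterexample: proof of Theorem~\ref{thm:counter}}

We adapt the usual diagonalization against limitwise monotonic functions; compare \cite{KNS}. Let $(W_i)$ list the c.e.\ sets of pairs, and put $g_i(n)=\sup\{k:(n,k)\in W_i\}\in\NN\cup\{\infty\}$.

\begin{claim}\label{claim:lm}
Suppose $S$ is an infinite set of primes and $K=\prod_{p\in S}\ZZ/p\ZZ$ is computably metrized. Then some $g_i$ is unbounded, and each of its values is a product of distinct primes from $S$.
\end{claim}

\begin{proof}
Let $h(n)$ be the least $k\ge1$ such that $d(kx,0)\le2^{-n}$ for all $x\in K$. The subgroup $kK$ is the product of the factors $\ZZ/p\ZZ$ with $p\nmid k$. It follows that $h(n)$ exists and is a product of distinct primes from $S$. Since $kK\neq0$ for every $k\geq1$, the function $h$ is unbounded. Finally, $k\le h(n)$ holds exactly when, for each $1\le l<k$, some special point $x$ has $d(lx,0)>2^{-n}$. This condition is c.e., so $h=g_i$ for some $i$.
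\end{proof}

Let $p_0<p_1<\cdots$ be the primes. For each $i$, search for $n$ with $g_i(n)>p_0p_1\cdots p_{2i}$, and let $n_i$ be the first one found, if any. If $n_i$ exists and $g_i(n_i)$ is finite and square-free, let $q_i$ be its largest prime factor. Note that $q_i>p_{2i}$. Let $S$ consist of the primes that are not of the form $q_i$.

At most $j$ of the primes $p_0,\dots,p_{2j}$ are missing from $S$, so $S$ is infinite. If $q_i=p_k$, then $i<k$ and $g_i(n_i)\le p_0\cdots p_k$. The oracle $0'$ can decide whether $n_i$ exists and whether this bound holds, and if so it can compute $g_i(n_i)$. Hence $S\le_T0'$.

A function $g_i$ as in Claim~\ref{claim:lm} would have $q_i$ defined and in $S$, which is impossible. So $\prod_{p\in S}\ZZ/p\ZZ$ is not computably metrizable.\qed

\section{Consequences: proof of Corollary~\ref{cor:cons}}

(1) An abelian t.d.l.c.\ group has a computable t.d.l.c.\ presentation exactly when it has a computably locally compact one \cite{MNtdlc,MNg}. Apply Theorem~\ref{thm:dual}.

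\smallskip
(2) A connected locally compact group has the form $G=\RR^n\times K$ with $K$ compact and connected. Suppose that its space has a computably locally compact presentation. If $n=0$, use Theorem~\ref{thm:LMN}. If $n>0$, the one-point compactification $G^*$ has an effectively compact presentation \cite[Section 3.2]{MN}. The \v{C}ech cohomology groups of an effectively compact space are c.e.\ presented \cite[Section 6]{LMN}, and
\[
\check H^{n+1}(G^*;\ZZ)\cong H^{n+1}_c(\RR^n\times K;\ZZ)\cong\check H^1(K;\ZZ)\cong\wh K .
\]
Every c.e.\ presented torsion-free abelian group has a computable presentation \cite{Kh86}. So $\wh K$ has one, and $K$ has an effectively compact group presentation by Corollary~\ref{cor:compact}. Its product with $\RR^n$ is computably locally compact. The converse is trivial.

\smallskip
(3) The proof of Theorem~\ref{thm:jump} relativizes to $X$, since a group that is not exceptional is also not exceptional relative to $X$. If $X$ is low, an $X'$-computable presentation is $\Delta^0_2$.

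\smallskip
(4) The group $\langle1,\,1/p:p\in U\rangle$ has a $Y$-computable presentation exactly when $U$ is c.e.\ in $Y$ \cite{Maltsev}. Take $Y=0'$ and apply Theorem~\ref{thm:jump}.\qed

\end{document}
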